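# A short proof that Pieri flattenings are invertible

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mu$ be obtained from $\lambda$ by adding $d$ boxes in one row or in one column. Gondi proved that the Young flattening $S_\lambda V\otimes S_\mu V\to S_\mu V\otimes S_\lambda V$ of the Pieri tensor is an isomorphism, settling and extending a conjecture of Wu. His proof rests on pure free resolutions and the Borel–Weil–Bott theorem. We prove the full theorem by a short computation with transpositions, which also gives an explicit inverse. We then deduce border rank lower bounds, again without homological algebra.

## 1. Introduction

Let $V$ be a complex vector space of dimension $n$. Let $\lambda\subset\mu$ be partitions such that $\mu/\lambda$ consists of $d\ge1$ boxes, all in one row or all in one column. Put $U=\operatorname{Sym}^dV$ in the row case and $U=\bigwedge^dV$ in the column case. The $GL(V)$-equivariant Pieri inclusion and projection
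$$\iota:S_\mu V\to U\otimes S_\lambda V,\qquad \pi:S_\lambda V\otimes U\to S_\mu V$$
are unique up to nonzero scalars.

**Theorem 1** (Gondi [G, Theorem 1.1]). *The composition*
$$\Phi:\ S_\lambda V\otimes S_\mu V\xrightarrow{\,1\otimes\iota\,}S_\lambda V\otimes U\otimes S_\lambda V\xrightarrow{\,\pi\otimes1\,}S_\mu V\otimes S_\lambda V$$
*is an isomorphism.*

### Previous work

The map $\Phi$ is a Young flattening of the tensor $\iota$, in the sense of Landsberg and Ottaviani [LO]. For $d=1$ these tensors come from work of Landsberg and Manivel [LM]. Wu [W] conjectured Theorem 1 for one box added outside rows $1$ and $n$, and checked small cases by computer. Gondi proved the theorem and used it to obtain unbalanced tensors whose border rank lower bound approaches twice the largest dimension.

To my knowledge, Gondi's is the only proof in the literature. It starts from a theorem of Ford, Levinson and Sam [FLS, Theorem 4.2], which says that a certain map of free modules over the coordinate ring of square matrices is injective. That theorem is proved by sheafifying the pure resolutions of Eisenbud, Fløystad and Weyman [EFW] on projective space, then applying Borel–Weil–Bott and a hypercohomology spectral sequence. It is stated for $d=1$, with the extension to larger $d$ indicated in [FLS, Remark 4.8]. Gondi then shows that the cokernel is supported on singular matrices, and identifies the value of the map at the identity matrix with $\Phi$.

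### What is new

1. **An elementary proof of Theorem 1 in full** (Section 3). It treats all $n$ and $d$, and rows and columns, at once. Its only inputs are Schur–Weyl duality, Young's basis and Schur orthogonality.
2. **An explicit inverse of $\Phi$**, given by formula (5).
3. **An elementary proof of Gondi's Theorem 1.2** on nontrivial border rank bounds (Section 4). A multiplicity count replaces Kostant's theorem and extends the two-box cases to lower rows.

Section 4 also derives the family with bound approaching twice the largest dimension. Gondi's finer numerical estimates for ranks of Pieri matrices are independent of Theorem 1 and are not reproved here.

### Origin of the method

The recursion (1) below, at $u=0$, is a group-algebra form of the inductive step in Molev's proof [Mo] of the higher Capelli identities of Okounkov [O] and Nazarov [N]. The use of the parameter $u$ was suggested by the theory of $R$-matrices. There, the $R$-matrix of two equal modules can degenerate to the flip, a fact exploited by Nazarov and Tarasov [NT] and by Kang, Kashiwara, Kim and Oh [KKKO]. We assume neither the Capelli identities nor any result about $R$-matrices.

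## 2. Textbook facts

Write $[\nu]$ for the irreducible representation of $\mathfrak S_k$ indexed by $\nu$. It has Young's basis $\{v_T\}$, indexed by the standard tableaux $T$ of shape $\nu$. Let $e_T\in\mathbb C\mathfrak S_k$ be the idempotent that fixes $v_T$ and kills every other Young basis vector of every irreducible representation. Let $c_i$ be the content (column minus row) of the box of $T$ containing $i$. The Jucys–Murphy elements are
$$J_i=(1\ i)+(2\ i)+\dots+(i-1\ \,i),\qquad J_1=0.$$

**(F1) Schur–Weyl duality** [FH]. We have $V^{\otimes k}=\bigoplus_\nu S_\nu V\otimes[\nu]$. Hence $e_TV^{\otimes k}=S_\nu V\otimes v_T$ for $T$ of shape $\nu$.

**(F2) Young's basis** [OV].

- $J_ie_T=e_TJ_i=c_ie_T$.
- If $T_0$ is the subtableau of $T$ containing $1,\dots,m$, then $e_{T_0}e_T=e_T$.
- If $i$ and $i+1$ lie in the same row of $T$, then $(i\ \,i+1)e_T=e_T$. If they lie in the same column, then $(i\ \,i+1)e_T=-e_T$.

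**(F3) Schur orthogonality.** Let $m=|\lambda|$ and $h=m!/\dim[\lambda]$. The matrix entries of $[\lambda]$ satisfy $\sum_{\sigma}(\sigma^{-1})_{ij}\,\sigma_{kl}=h\,\delta_{il}\delta_{jk}$. Consequently
$$\sum_{\sigma\in\mathfrak S_m}\sigma^{-1}z\otimes\sigma z=h\,z\otimes z\qquad\text{for all }z\in[\lambda].$$

## 3. Proof of Theorem 1

Let $m=|\lambda|$. We work in $V^{\otimes m}\otimes V^{\otimes(m+d)}$. Label the factors of the first block $1',\dots,m'$ and those of the second block $1,\dots,m+d$. All permutations of these labels act on this space. From now on, $\mathfrak S_k$, $J_k$ and $e_T$ refer to the unprimed labels. Put
$$\tau=(1'\ 1)\cdots(m'\ m),\qquad X_k=(1'\ k)+\dots+(m'\ k).$$

### A lemma on permutations

Define polynomials in a scalar variable $u$, with coefficients in the group algebra, by
$$D_0(u)=1,\qquad D_k(u)=D_{k-1}(u)\,(X_k+u)-J_k\,D_{k-1}(u)\quad(1\le k\le m+d).\tag{1}$$

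**Lemma 2.**

(a) *$D_k(u)$ commutes with $\mathfrak S_k$.*

(b) *$D_m(0)=\sum_{\sigma\in\mathfrak S_m}\sigma\tau\sigma^{-1}$.*

*Proof.* (a) We use induction on $k$, the cases $k\le1$ being trivial. The elements $D_{k-1}(u)$, $X_k$ and $J_k$ commute with $\mathfrak S_{k-1}$, so $D_k(u)$ does too. It remains to treat $s=(k-1\ \,k)$.

Write $\bar Z=sZs$, and put $D=D_{k-2}(u)$, $x=X_{k-1}+u$ and $J=J_{k-1}$. Then $X_k+u=\bar x$ and $J_k=\bar J+s$. Also $\bar D=D$, because $D$ involves neither $k-1$ nor $k$. Applying (1) twice gives
$$\begin{aligned}D_k(u)&=(Dx-JD)\,\bar x-(\bar J+s)(Dx-JD)\\&=D\,(x\bar x-sx)-(JD\bar x+\bar JDx)+(\bar JJ+sJ)\,D.\end{aligned}$$
The middle bracket is fixed by conjugation by $s$, which swaps its two terms.

For the other two brackets, let $y$ be $x$ or $J$. Up to an added scalar, $y=\sum_{a\in A}(a\ \,k-1)$ for a set of labels $A$, and $\bar y+s=\sum_{a\in A\cup\{k-1\}}(a\ k)$. The last sum commutes with all permutations of $A\cup\{k-1\}$, and hence with $y$. Thus
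$$y\bar y+ys=\bar yy+sy.$$
Since $\overline{sy}=ys$, this says that $x\bar x-sx$ and $\bar JJ+sJ$ are fixed by conjugation by $s$.

(b) We show by induction on $k$ that
$$D_k(0)=\sum(a_1\ 1)(a_2\ 2)\cdots(a_k\ k),$$
summed over all sequences of *distinct* primed labels $a_1,\dots,a_k$. Let $g=(a_1\ 1)\cdots(a_{k-1}\ \,k-1)$ be a term of $D_{k-1}(0)$. For $i<k$ we have $g\,(a_i\ k)=(i\ k)\,g$. Therefore
$$gX_k-J_kg=\sum_{a\ne a_1,\dots,a_{k-1}}g\,(a\ k),$$
where $a$ runs over primed labels. This is the inductive step. For $k=m$, the terms are the products $\prod_i(i'\ \sigma(i))=\sigma\tau\sigma^{-1}$ with $\sigma\in\mathfrak S_m$. ∎

### Step 1: the flattening in terms of permutations

Choose a standard tableau $T$ of shape $\mu$ whose entries $1,\dots,m$ form a tableau $T_0$ of shape $\lambda$. Put
$$e=e_T,\qquad L=e_{T_0}V^{\otimes m}\cong S_\lambda V,\qquad M=eV^{\otimes(m+d)}\cong S_\mu V.$$
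Regard $U$ as the symmetric or alternating tensors in $V^{\otimes d}$. By (F2), $M\subset L\otimes U$. This is the Pieri inclusion, with its two factors interchanged. The equivariant map $e:L\otimes U\to M$ is the identity on $M$, so it is the Pieri projection.

For $x\in L$ and $y=\sum_j y_j\otimes q_j\in M$, with $y_j\in L$ and $q_j\in U$, we have
$$\Phi(x\otimes y)=\sum_je(x\otimes q_j)\otimes y_j,\qquad e\tau(x\otimes y)=\sum_jy_j\otimes e(x\otimes q_j).$$
These differ only in the order of the two output factors. So it suffices to invert
$$F=e\tau:\ L\otimes M\to L\otimes M.$$

### Step 2: two scalar identities

Fix $v\in L\otimes M$. By Lemma 2(b),
$$D_m(0)\,\tau=\sum_{\sigma\in\mathfrak S_m}\sigma\cdot(\tau\sigma^{-1}\tau).$$
On $V^{\otimes m}\otimes V^{\otimes m}\otimes V^{\otimes d}$ this operator is $\sum_\sigma\sigma^{-1}\otimes\sigma\otimes1$. Since $v\in L\otimes L\otimes U$ and $L=S_\lambda V\otimes v_{T_0}$, fact (F3) with $z=v_{T_0}$ gives
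$$D_m(0)\,\tau v=h\,v.\tag{2}$$

Now let $m<k\le m+d$, and let $\rho=(m+1\ \,k)$, read as the identity if $k=m+1$. Then
$$\tau X_k\tau=(1\ k)+\dots+(m\ k)=\rho J_{m+1}\rho.$$
On $M$, the element $J_{m+1}$ acts as $c_{m+1}$, and $\rho$ acts as a sign because $M\subset L\otimes U$. Hence
$$X_k\,\tau v=c_{m+1}\,\tau v.\tag{3}$$

### Step 3: the inverse

For $m<k\le m+d$, equations (1) and (3), together with $eJ_k=c_ke$, give
$$e\,D_k(u)\,\tau v=(u+c_{m+1}-c_k)\;e\,D_{k-1}(u)\,\tau v.$$
Here $c_k-c_{m+1}=\varepsilon(k-m-1)$, with $\varepsilon=1$ in the row case and $\varepsilon=-1$ in the column case. Apply this for $k=m+d,\dots,m+1$. Since $D_{m+d}(u)$ commutes with $e$ by Lemma 2(a), we obtain
$$D_{m+d}(u)\,Fv=e\,D_{m+d}(u)\,\tau v=u\prod_{j=1}^{d-1}(u-\varepsilon j)\cdot e\,D_m(u)\,\tau v.\tag{4}$$

Let $\Psi$ be the coefficient of $u^1$ in $D_{m+d}(u)$. Compare the coefficients of $u^1$ in (4), and use (2) and $ev=v$:
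$$\boxed{\ \Psi\,Fv=(-\varepsilon)^{d-1}\,(d-1)!\;h\;v\qquad\text{for all }v\in L\otimes M.\ }\tag{5}$$
The scalar is nonzero. So $F$ is an injective endomorphism of a finite-dimensional space, and hence is invertible. This proves Theorem 1. ∎

**Example.** Take $\lambda=(1)$ and $\mu=(2)$. Then
$$D_2(u)=u^2+u\big((1'\,1)+(1'\,2)-(1\,2)\big).$$
On $V\otimes\operatorname{Sym}^2V=\operatorname{Sym}^3V\oplus S_{(2,1)}V$ we have $F=\tfrac12\big((1'\,1)+(1'\,2)\big)$ and $\Psi=2F-1$. On the two summands, $F$ acts by $1$ and $-\tfrac12$, and $\Psi$ acts by $1$ and $-2$.

## 4. Consequences for border rank

Assume that $\mu$ has at most $n$ rows, and write $N_\nu=\dim S_\nu V$. For $q\in U$ let
$$A_q:S_\lambda V\to S_\mu V,\qquad A_q(x)=\pi(x\otimes q),$$
and put $r=\max_q\operatorname{rank}A_q$. Let $\underline R(\iota)$ be the border rank of $\iota$ as a tensor in $(S_\mu V)^*\otimes U\otimes S_\lambda V$.

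The standard flattening argument [LO, W] now applies. The map $\theta\mapsto(\pi\otimes1)(1\otimes\theta)$ is linear in the tensor $\theta$. It sends a rank-one tensor $\varphi\otimes q\otimes z$ to a matrix with image in $A_q(S_\lambda V)\otimes z$, hence of rank at most $r$. Matrix rank is subadditive and cannot increase in a limit. So Theorem 1 gives
$$\underline R(\iota)\ \ge\ N_\lambda N_\mu/r.\tag{6}$$

**Corollary 3** (the family in Gondi's Main Result). *Let $p\ge2$, $n=2p+2$, $\lambda=(1^p)$ and $\mu=(1^{p+1})$. The three factors of $\iota$ have dimensions $\ell=\binom n{p+1}>\binom np>n$, and*
$$\underline R(\iota)\ \ge\ \Big(2-\frac2{p+2}\Big)\,\ell.$$

*Proof.* Here $A_q(x)=x\wedge q$, so $r=\binom{n-1}p$ and $N_\lambda/r=n/(n-p)=(2p+2)/(p+2)$. Apply (6). ∎

The next statement contains [G, Theorem 1.2], where cases (ii) and (iii) have $t=2$. Parts of $\mu$ beyond its length are zero.

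**Proposition 4.** *Let $t\ge2$, and suppose one of the following holds:*

(i) *$U=V$, and the box is added in row $t$.*

(ii) *$U=\operatorname{Sym}^2V$, the boxes are added in row $t$, and $\mu_{t-1}+\mu_{t+1}+3\le2\mu_t$.*

(iii) *$U=\bigwedge^2V$, the boxes are added in rows $t,t+1$ of one column, and $\mu_{t-1}+\mu_{t+2}+2\le2\mu_t$.*

*Then $\underline R(\iota)>N_\mu$. In case (i) with $t<n$, also $\underline R(\iota)>N_\lambda$.*

Thus $\underline R(\iota)$ exceeds the trivial bound $\max(N_\lambda,N_\mu)$ whenever $N_\lambda\le N_\mu$, and also in case (i) whenever $t<n$.

*Proof.* We use three classical facts [Mac, Chapter I]. Write $s_a$ for the Schur function $s_{(a)}$.

- $\operatorname{Sym}(U)=\bigoplus_{\delta\in\Delta}S_\delta V$. Here $\Delta$ is the set of partitions with at most one row in case (i), with all rows even in case (ii), and with all columns even in case (iii).
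- $s_as_b=\sum_{j=0}^as_{(a+b-j,\,j)}$ for $a\le b$.
- If $s_\delta$ occurs in $s_{\nu/\gamma}$, then the number of rows of $\delta$ is at least the length of any column of $\nu/\gamma$, and at most the number of nonempty rows of $\nu/\gamma$.

For $\gamma\subset\nu\subset\mu$, let $C(\gamma,\nu)$ be the space of equivariant polynomial maps $U\to\operatorname{Hom}(S_\gamma V,S_\nu V)$, written $q\mapsto B_q$. It is isomorphic to $\operatorname{Hom}_{GL(V)}(\operatorname{Sym}(U)\otimes S_\gamma V,S_\nu V)$. So its dimension is the number of terms $s_\delta$ with $\delta\in\Delta$ in $s_{\nu/\gamma}$, counted with multiplicity.

Composition with $A_q$ is a linear map $C(\gamma,\lambda)\to C(\gamma,\mu)$. Suppose that for some $\gamma\subset\lambda$,
$$\dim C(\gamma,\lambda)>\dim C(\gamma,\mu).\tag{7}$$
Then there is $B\ne0$ with $A_qB_q=0$ for all $q$. Thus $A_q$ has a kernel for generic $q$, so $r<N_\lambda$, and (6) gives $\underline R(\iota)>N_\mu$.

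To find $\gamma$, put $a=\mu_{t-1}-\mu_t+1\ge1$. Delete from $\lambda$ the last $a$ boxes of row $t-1$, which lie in columns $\mu_t,\dots,\mu_{t-1}$. In case (ii), also delete the last $a$ boxes of row $t$. In case (iii), also delete the last $a$ boxes of row $t+1$. The hypotheses ensure that the result $\gamma$ is a partition.

*Case (i).* Here $s_{\lambda/\gamma}=s_a$, while $\mu/\gamma$ has a column of length two. The dimensions in (7) are $1$ and $0$.

*Case (ii).* The two rows of $\lambda/\gamma$ share no column, and the two rows of $\mu/\gamma$ share exactly one. By the Jacobi–Trudi formula,
$$s_{\lambda/\gamma}=s_a^2=\sum_{j=0}^as_{(2a-j,\,j)},\qquad s_{\mu/\gamma}=s_as_{a+2}-s_{2a+2}=\sum_{j=1}^as_{(2a+2-j,\,j)}.$$
Counting even $j$, the dimensions are $\lfloor a/2\rfloor+1$ and $\lfloor a/2\rfloor$.

*Case (iii).* Again $s_{\lambda/\gamma}=s_a^2$, which contains $s_{(a,a)}$. The shape $\mu/\gamma$ has three nonempty rows and a column of length three. So every term of $s_{\mu/\gamma}$ has first column of length three, which is odd. The dimensions are $1$ and $0$.

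This proves (7) in all three cases.

Finally, consider case (i) with $t<n$. After twisting by $\det^{\mu_1}$, the transposes $(S_\mu V)^*\to(S_\lambda V)^*$ of the maps $A_q$ form the Pieri projection that adds a box in row $n+1-t\ge2$. By case (i), these transposes are not injective. So $r<N_\mu$, and (6) gives $\underline R(\iota)>N_\lambda$. ∎
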